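\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{Tur\'an numbers determine the Ramsey numbers of tightly connected hypergraphs versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-uniform hypergraph is tightly connected if one can walk between any two of its edges by changing one vertex at a time. We prove that for $k\ge 3$ the Ramsey number of such a hypergraph $F$ versus a clique is determined by its Tur\'an number: for every $\delta>0$,
$$\ex(N,F)=N^{k-\delta+o(1)} \quad\text{if and only if}\quad r(F,K_n^k)=n^{(k-1)/\delta+o(1)}.$$
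This gives the Ramsey numbers of many complete $k$-partite hypergraphs up to polylogarithmic factors. For instance, the octahedron satisfies $r(K^3_{2,2,2},K_n^3)=n^{8-o(1)}$. It also shows that Mubayi's problem on the growth rate of $r(C_s^3,K_n^3)$, for tight cycles of length divisible by $3$, is equivalent to the Tur\'an problem for these cycles, and it improves the probabilistic lower bound for every such length.
\end{abstract}

\section{Introduction}

A $k$-graph $G$ is a collection of $k$-element subsets, called edges, of a vertex set $V(G)$. We write $|G|$ for the number of edges and $K_n^k$ for the complete $k$-graph on $n$ vertices. Let $\F$ be a $k$-graph or a family of $k$-graphs. Among the $k$-graphs on $N$ vertices that contain no member of $\F$, let $\ex(N,\F)$ be the largest number of edges and $\alpha(N,\F)$ the smallest independence number. The Ramsey number $r(\F,K_n^k)$ is the least $N$ with $\alpha(N,\F)\ge n$. A hypergraph with few edges has a large independent set, so an upper bound on the Tur\'an number $\ex(N,\F)$ gives an upper bound on the Ramsey number. We ask when this bound is the truth.

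For graphs the question is notoriously hard. The estimate $\ex(N,C_4)=O(N^{3/2})$ gives $r(C_4,K_n)=O(n^2)$, and Erd\H os conjectured that the exponent can be lowered. The difficulty with lower bounds is that the known extremal graphs are algebraic and have large independent sets, while random $C_4$-free graphs are much too sparse. Mubayi and Verstra\"ete~\cite{MV} showed how to turn dense $F$-free graphs into Ramsey graphs when they are strongly pseudorandom.

Among hypergraphs, a natural test case is the tight cycle $C_s^k$, for $s>k$, whose edges are the sets of $k$ consecutive elements of $Z_s$. The study of $r(C_s^3,K_n^3)$ was begun by Mubayi and R\"odl~\cite{MR}. For all but finitely many $s\not\equiv 0 \pmod 3$ it is $2^{\Theta(n\log n)}$, by an upper bound of Mubayi~\cite{M} and a lower bound of Conlon et al.~\cite{C1}. When $3$ divides $s$ the growth is polynomial, and the following problem is described in~\cite{M} as very difficult.

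\begin{problem}{\bf (\cite{M})}\label{prob}
For fixed $s\equiv 0\pmod 3$, $s \ge 6$, determine the growth rate of $r(C_s^3,K_n^3)$.
\end{problem}

Call a $k$-graph {\it tightly connected} if it has at least two edges and no isolated vertices, and any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. Tight cycles and complete $k$-partite $k$-graphs are examples. Our main result is that for every such hypergraph, in every uniformity $k\ge 3$, the bound coming from the Tur\'an number is sharp up to a polylogarithmic factor. No information about the extremal examples is required.

\begin{theorem}\label{main}
Let $k\ge 3$ and let $N$ be sufficiently large in terms of $k$. For every family $\F$ of tightly connected $k$-graphs,
$$\frac14\left(\frac{N^k}{\ex(N,\F)}\right)^{\frac1{k-1}}\le \alpha(N,\F)\le \left(\frac{N^k}{\ex(N,\F)}\right)^{\frac1{k-1}}(\log N)^{k^2}.$$
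\end{theorem}

The first inequality is the classical bound of Spencer~\cite{S}, and the content of the theorem is the second. When no member of $\F$ is $k$-partite, the Tur\'an number has order $N^k$ and the theorem says that $\alpha(N,\F)$ is polylogarithmic. That case is due to Conlon et al.~\cite{C2} and is the closest earlier result. The $k$-partite case reads as follows in terms of Ramsey numbers.

\begin{corollary}\label{exponent}
Fix $k\ge 3$, $\delta>0$ and a tightly connected $k$-graph $F$.
\begin{enumerate}
\item[(a)] If $\ex(N,F)=O(N^{k-\delta})$, then $r(F,K_n^k)=O(n^{(k-1)/\delta})$.
\item[(b)] If $\ex(N,F)=\Omega(N^{k-\delta})$, then $r(F,K_n^k)\ge n^{(k-1)/\delta}/(\log n)^{O(1)}$.
\item[(c)] $\ex(N,F)\le N^{k-\delta+o(1)}$ if and only if $r(F,K_n^k)\le n^{(k-1)/\delta+o(1)}$. The same equivalence holds with both inequalities reversed.
\end{enumerate}
\end{corollary}

Thus every known Tur\'an exponent of a tightly connected hypergraph yields a Ramsey exponent. Write $K^k_{s_1,\ldots,s_k}$ for the complete $k$-partite $k$-graph with parts of sizes $s_1,\ldots,s_k$.

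\begin{corollary}\label{box}
The octahedron satisfies
$$\frac{n^8}{(\log n)^{O(1)}}\le r(K^3_{2,2,2},K_n^3)\le O(n^8).$$
Similarly, if $k\ge3$ and $s_k$ is sufficiently large in terms of $s_1,\ldots,s_{k-1}$, then $r(K^k_{s_1,\ldots,s_k},K_n^k)$ equals $n^{(k-1)s_1\cdots s_{k-1}}$ up to a polylogarithmic factor.
\end{corollary}

The usual probabilistic argument gives only the exponent $14/3$ for the octahedron. As $K^3_{2,2,2}$ is the $3$-uniform counterpart of $C_4=K_{2,2}$, Corollary~\ref{box} shows that the analogue of Erd\H os's conjecture is false for triple systems.

For tight cycles, Corollary~\ref{exponent} says that finding the exponent in Problem~\ref{prob} is the same as finding the Tur\'an exponent of $C_s^3$. Conlon conjectured (see~\cite{F}) that for each $k\ge 3$ there is a $c$ such that $\ex(N,C_s^k)=O(N^{k-1+c/s})$ whenever $k$ divides $s$. Fang~\cite{F} recently proved this with $c\log s$ in place of $c$.

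\begin{corollary}\label{cycles}
(a) For each $k\ge3$, Conlon's conjecture holds if and only if there is a $c'$ such that $r(C_s^k,K_n^k)=O(n^{k-1+c'/s})$ whenever $k$ divides $s$.

(b) For fixed $s\equiv 0\pmod 3$, $s\ge 6$, we have $r(C_s^3,K_n^3)\ge n^{2+4/(s-4)}/(\log n)^{O(1)}$. The exponent can be raised to $3$ for $s=9$ and to $5/2$ for $s=15$.
\end{corollary}

The probabilistic exponent here is $2+4/(s-3)$, so for $s=6$ the improvement is from $10/3$ to $4$. We do not determine the numerical value of the exponent for any tight cycle, since the Tur\'an problem remains open, and we have not tried to optimize the powers of $\log n$. Some connectivity assumption is needed in Theorem~\ref{main}: the $3$-uniform loose triangle has Tur\'an number $\Omega(N^2)$ but Ramsey number $O(n^{3/2})$~\cite{KMV}. A version that assumes only connectivity through pairs is given in Section~\ref{pairs}.

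\section{Proof}

We start from an arbitrary extremal $\F$-free $k$-graph and modify it in three steps. First we pass to a subgraph, possibly very small, whose maximum and average codegrees are close to the average codegree of the original. Next we pack many copies of this subgraph so that no two share a $(k-1)$-set. This restores the number of edges, up to a polylogarithmic factor, and leaves all degrees under control. Finally we overlay polylogarithmically many random copies of the result and assign each pair of vertices to just one copy. The last step destroys all large independent sets. Neither of the last two steps creates a member of $\F$, because a tightly connected subgraph cannot pass from one copy to another.

Overlaying random copies of a fixed graph is an idea of Alon and R\"odl~\cite{AR}, who gave each copy its own color and so obtained bounds for multicolor Ramsey numbers. Random labels on pairs were used to separate tight components in~\cite{C2}, where the copies are complete $k$-partite, and again in~\cite{CHNP}. A related construction with complete $k$-partite blocks appears in~\cite{MMNV}. What we add is that the building block may be any $k$-graph whose degrees are suitably bounded, and that such a block can be made from any extremal example.

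Logarithms are natural unless a base is shown. The constants $c,C>0$ below depend only on $k$, and $N$ is large in terms of $k$.

\subsection{Evening out the codegrees}

A {\it face} of a $k$-graph $G$ is a $(k-1)$-subset of an edge, and its {\it codegree} is the number of edges containing it. Let $\partial G$ be the set of faces, and put $\ell=\lfloor\log_2N\rfloor+1$. The following lemma adapts the familiar way of finding an almost regular subgraph of a graph.

\begin{lemma}\label{even}
Let $G$ be a nonempty $k$-partite $k$-graph on $N$ vertices and let $d=\lceil |G|/(2N^{k-1})\rceil$. Then $G$ has a nonempty subgraph $G'$ in which all codegrees are at most $4kd$ and
$$|G'|\ge \frac{d}{8k\ell^k}\,|\partial G'|.$$
\end{lemma}

\proof
Let $V_1,\ldots,V_k$ be the parts. At most $(d-1)N^{k-1}<|G|/2$ edges contain a face of codegree less than $d$. Classify the other edges by the sizes of the codegrees of their $k$ faces. By the pigeonhole principle there are integers $0\le a_1,\ldots,a_k<\ell$ and a subgraph $G_1$ with $|G_1|\ge |G|/(2\ell^k)$ such that, for all $e\in G_1$ and all $i$, the codegree of $e\setminus V_i$ in $G$ lies in $[2^{a_i}d,2^{a_i+1}d)$. In particular, $G_1$ has at most $|G|/(2^{a_i}d)$ faces disjoint from $V_i$.

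Keep each vertex of $V_i$ independently with probability $2^{-a_i}$, and let $G_2$ be the subgraph of $G_1$ induced by the kept vertices. An edge of $G_1$ lies in $G_2$ with probability $q=2^{-(a_1+\cdots+a_k)}$, and a face disjoint from $V_i$ has all its vertices kept with probability $2^{a_i}q$. Hence
$$\E|\partial G_2|\le \frac{kq|G|}{d}.$$
Let $G'$ consist of the edges of $G_2$ that share a face with fewer than $4kd$ other edges of $G_2$. All codegrees in $G'$ are at most $4kd$. Given that $e\in G_2$, the expected number of other edges of $G_2$ containing $e\setminus V_i$ is less than $2^{a_i+1}d\cdot 2^{-a_i}=2d$. By Markov's inequality, $e\in G'$ with conditional probability at least $1/2$. Therefore $\E|G'|\ge q|G|/(4\ell^k)$, and
$$\E\left(|G'|-\frac{d}{8k\ell^k}|\partial G'|\right)\ge \frac{q|G|}{8\ell^k}>0.$$
Any outcome in which this difference is positive gives the required subgraph.
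\qed

\subsection{Packing}

For $1\le x\le N$ and $0<\beta\le 1$, call a $k$-graph $G$ on $N$ vertices {\it $(x,\beta)$-balanced} if $|G|\ge\beta Nx^{k-1}$ and, for $1\le j\le k-1$, every set of $j$ vertices lies in at most $x^{k-j}$ edges.

\begin{lemma}\label{pack}
Let $\F$ be a family of tightly connected $k$-graphs, $k\ge3$. There is an $\F$-free $(x,\beta)$-balanced $k$-graph on $N$ vertices with
$$\beta=\frac{c}{(\log N)^k},\qquad x\ge\sqrt N,\qquad x^{k-1}\ge \frac{c\cdot\ex(N,\F)}{N}.$$
\end{lemma}

\proof
A random partition of an extremal example gives a $k$-partite $\F$-free $k$-graph $G$ on $[N]$ with $|G|\ge k!\,k^{-k}\,\ex(N,\F)>0$. Take $d$ and $G'$ from Lemma~\ref{even}, and set
$$\sigma=\frac{|\partial G'|}{\binom{N}{k-1}},\qquad T=\left\lceil\frac1{2k\sigma}\right\rceil.$$
Place $T$ copies of $G'$ on $[N]$ using independent uniformly random permutations. Simultaneously delete from each copy every edge having a face that is also a face of another copy, and let $P$ be the union of what remains. An edge of a given copy is deleted with probability at most $k(T-1)\sigma\le 1/2$, so for some outcome
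$$|P|\ge\frac{T|G'|}{2}\ge\frac{|G'|}{4k\sigma}\ge\frac{d}{32k^2\ell^k}\binom{N}{k-1}.$$

Two edges of $P$ with a common face come from the same copy of $G'$. Every tightly connected subgraph of $P$ therefore lies in a single copy, and $P$ is $\F$-free. For the same reason all codegrees in $P$ are at most $D=\min\{4kd,N\}$. Note that $d\le D\le 4kd$.

Define $x$ by $x^{k-1}=DN^{k-2}$. Then $\sqrt N\le x\le N$ and $x^{k-1}\ge |G|/(2N)$. The bound on $|P|$ gives $|P|\ge cNx^{k-1}/(\log N)^k$. Finally, for $1\le j\le k-1$, the number of edges of $P$ containing a given $j$-set is at most
$$DN^{k-1-j}=x^{k-1}N^{1-j}\le x^{k-j}.$$
So $P$ has all the required properties.
\qed

\subsection{Overlaying random copies}

Define a {\it pair-connected} $k$-graph in the same way as a tightly connected one, except that consecutive edges need only share at least two vertices. For $k\ge 3$, every tightly connected $k$-graph is pair-connected.

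We need Talagrand's inequality in the following form~\cite[Theorem 7.7.1]{AS}. Let $X$ be a nonnegative integer-valued function of independent random variables. Suppose that changing one variable changes $X$ by at most $1$, and that for every positive integer $b$, whenever $X\ge b$ there are at most $hb$ variables whose values already guarantee $X\ge b$. Then $\Pr(X\le b-t\sqrt{hb})\Pr(X\ge b)\le e^{-t^2/4}$ for all $t\ge 0$. In particular,
\begin{equation}\label{tal}
\Pr(X=0)\Pr(X\ge b)\le e^{-b/(4h)}.
\end{equation}

\begin{theorem}\label{overlay}
Let $\F$ be a family of pair-connected $k$-graphs, $k\ge3$. Suppose that there is an $\F$-free $(x,\beta)$-balanced $k$-graph $G$ on $N$ vertices with $x\ge(\beta^{-1}\log N)^k$. Then
$$\alpha(N,\F)\le C\,\frac Nx\left(\frac{\log N}{\beta}\right)^{k/2}.$$
\end{theorem}

\proof
Let $V(G)=[N]$ and put
$$\epsilon=\frac1{2k\cdot k!},\qquad \gamma=\beta\left(\frac\epsilon2\right)^{k-1},\qquad L=\left\lceil\frac{16k^3\log N}{\gamma}\right\rceil,\qquad m=\left\lfloor\frac{\epsilon NL^{k/2}}{x}\right\rfloor.$$
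Since $x\le N$ and $N$ is large, we have $m\ge1$, and $\lambda=mx/(NL^{k/2})$ lies between $\epsilon/2$ and $\epsilon$. Since $L\le C\beta^{-1}\log N$ and $k/2+1<k$, the lower bound on $x$ gives
\begin{equation}\label{small}
m\le \frac{N}{2k^2L}.
\end{equation}

Choose permutations $\pi_1,\ldots,\pi_L$ of $[N]$, and a label in $[L]$ for each pair of vertices, all uniformly and independently. Let $H_i$ consist of the $k$-sets $e$ such that $\pi_i(e)\in G$ and all pairs in $e$ have label $i$. Let $H=H_1\cup\cdots\cup H_L$. Two edges of $H$ that share a pair lie in the same $H_i$, and $H_i$ is isomorphic to a subgraph of $G$. So $H$ is always $\F$-free. We show that with positive probability any $k$ disjoint $m$-sets have a transversal that is an edge of $H$. Then $H$ has no independent set of size $km$, which proves the theorem.

Fix disjoint $m$-sets $U_1,\ldots,U_k$ with union $U$. For the moment, replace each $\pi_i$ by a map $\phi_i:U\to[N]$ whose values are uniform and independent. Let $B_i$ be the set of transversals $e$ of $U_1,\ldots,U_k$ such that $\phi_i(e)\in G$ and all pairs in $e$ have label $i$. Let $\nu(B_i)$ be the maximum number of pairwise disjoint members of $B_i$, and put
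$$X=\nu(B_1)+\cdots+\nu(B_L).$$

We first bound $\E X$ from below. There are $m^k$ transversals, so
$$\E|B_i|=m^k\cdot\frac{k!\,|G|}{N^k}\cdot L^{-\binom k2}\ge k!\,\beta\lambda^{k-1}m\ge 2\gamma m.$$
Condition on any values of $\phi_i$ on a transversal $e$, and any labels of the pairs in $e$, for which $e\in B_i$. Let $1\le j\le k-1$. At most $\binom kjm^{k-j}$ transversals $e'$ meet $e$ in exactly $j$ vertices. For each of them, $\phi_i(e')\in G$ with probability at most $(k-j)!\,(x/N)^{k-j}$, because $G$ is balanced. Moreover $e'$ has $\binom k2-\binom j2\ge k(k-j)/2$ pairs that do not lie in $e$, and each has label $i$ independently with probability $1/L$. So the expected number of other members of $B_i$ that meet $e$ is at most
$$\sum_{j=1}^{k-1}\binom kj(k-j)!\,\lambda^{k-j}\le k\cdot k!\,\epsilon=\frac12.$$
Thus $e$ meets no other member of $B_i$ with conditional probability at least $1/2$. It follows that $\E\nu(B_i)\ge\gamma m$ and $\E X\ge\gamma Lm$. As $X\le Lm$ always, we obtain
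$$\Pr(X\ge\gamma Lm/2)\ge\gamma/2.$$

Next we check the hypotheses of (\ref{tal}). Changing $\phi_i(v)$ affects only the members of $B_i$ that contain $v$, so it changes $X$ by at most $1$. Changing the label of a pair from $i$ to $i'$ can only remove members of $B_i$ and add members to $B_{i'}$, all containing that pair. This lowers $\nu(B_i)$ by $0$ or $1$ and raises $\nu(B_{i'})$ by $0$ or $1$, so again $X$ changes by at most $1$. Each event $e\in B_i$ is guaranteed by $k+\binom k2\le k^2$ variables. Hence (\ref{tal}) applies with $h=k^2$ and $b=\lceil\gamma Lm/2\rceil$, and
$$\Pr(X=0)\le\frac2\gamma\exp\left(-\frac{\gamma Lm}{8k^2}\right)\le N\cdot N^{-2km}.$$
Here we used $2/\gamma\le L\le N$, where the last inequality follows from (\ref{small}).

We now return to permutations. By (\ref{small}), the probability that all $\phi_i$ are injective is at least
$$\left(1-\frac{km}{N}\right)^{kmL}\ge\exp\left(-\frac{2k^2m^2L}{N}\right)\ge e^{-m}.$$
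Conditioned on this event, the $\phi_i$ are distributed as the restrictions of the $\pi_i$ to $U$. So the probability that no transversal of $U_1,\ldots,U_k$ is an edge of $H$ is at most $e^mN^{1-2km}$. There are at most $N^{km}$ choices for $U_1,\ldots,U_k$, and $e^mN^{1-km}<1$.
\qed

\subsection{Ramsey numbers}

{\it Proof of Theorem~\ref{main}.}
Put $M=\ex(N,\F)$. A maximal $k$-graph on $N$ vertices with all codegrees equal to $1$ is $\F$-free and has at least $\binom Nk/(kN)$ edges, so $M\ge N$. In any $\F$-free $k$-graph on $N$ vertices, select each vertex with probability $p=(N/(2M))^{1/(k-1)}$ and remove one vertex from each selected edge. This leaves an independent set of expected size at least $pN-p^kM=pN/2$, which gives the lower bound.

For the upper bound, take the $k$-graph provided by Lemma~\ref{pack}. It satisfies the hypothesis of Theorem~\ref{overlay}, since $x\ge\sqrt N$ and $\beta=c/(\log N)^k$. Therefore
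$$\alpha(N,\F)\le C\left(\frac{N^k}{M}\right)^{\frac1{k-1}}(\log N)^{k(k+1)/2},$$
and $k(k+1)/2<k^2$.
\qed

\medskip

{\it Proof of Corollary~\ref{exponent}.}
Write $\theta=\delta/(k-1)$. The function $\alpha(N,F)$ is nondecreasing in $N$, so $r(F,K_n^k)\le N$ exactly when $\alpha(N,F)\ge n$. In (a), Theorem~\ref{main} gives $\alpha(N,F)=\Omega(N^\theta)$, as required. In (b) it gives $\alpha(N,F)=O(N^\theta(\log N)^{k^2})$, which is less than $n$ when $n$ is large and $N=\lfloor(n/(\log n)^{k^2+1})^{1/\theta}\rfloor$. In (c), both inequalities are equivalent to $\alpha(N,F)\ge N^{\theta-o(1)}$, and both reversed inequalities are equivalent to $\alpha(N,F)\le N^{\theta+o(1)}$.
\qed

\medskip

{\it Proof of Corollary~\ref{box}.}
Erd\H os~\cite{E} proved that $\ex(N,K^k_{s_1,\ldots,s_k})=O(N^{k-\delta})$ with $\delta=1/(s_1\cdots s_{k-1})$. Ma, Yuan and Zhang~\cite{MYZ} proved the matching bound $\Omega(N^{k-\delta})$ when $s_k$ is sufficiently large. For every power $q$ of $2$, Menezes~\cite{Me} constructed a tripartite $K^3_{2,2,2}$-free $3$-graph with $q^4$ vertices in each part and $q^{11}$ edges, so $\ex(N,K^3_{2,2,2})=\Theta(N^{11/4})$. Now apply parts (a) and (b) of Corollary~\ref{exponent}.
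\qed

\medskip

{\it Proof of Corollary~\ref{cycles}.}
(a) Suppose Conlon's conjecture holds with constant $c$. For $s\ge 2c$, Corollary~\ref{exponent}(a) with $\delta=1-c/s$ bounds the Ramsey exponent by $(k-1)(1+2c/s)$. For the finitely many smaller multiples $s$ of $k$, the cycle $C_s^k$ is $k$-partite and has polynomial Ramsey number by Erd\H os's bound, so these are covered by increasing $c'$. Conversely, if the Ramsey bound holds with constant $c'>0$, then Corollary~\ref{exponent}(c) applies with $\delta=(k-1)/(k-1+c'/s)>1-c'/s$ and gives $\ex(N,C_s^k)=O(N^{k-1+c'/s})$.

(b) Let $s=3t$. We use a standard construction. Take a $C_{2t}$-free bipartite graph with parts $V_1,V_2$, and extend each of its edges by every vertex of a third set $V_3$. A tight cycle in this $3$-graph visits the three parts periodically. So the vertices in $V_1\cup V_2$ of a copy of $C_s^3$ would form a $C_{2t}$ in the graph. Hence $\ex(N,C_{2t})=\Omega(N^{1+\eta})$ implies $\ex(N,C_s^3)=\Omega(N^{2+\eta})$, and Corollary~\ref{exponent}(b) gives the exponent $2/(1-\eta)$. One may take $\eta=2/(3t-2)$ for every $t\ge2$ by~\cite{LUW}, and $\eta=1/t$ for $t\in\{3,5\}$ by~\cite{W}.
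\qed

\medskip

The proof of Theorem~\ref{overlay} finds an edge across any $k$ disjoint $m$-sets. So the lower bounds above remain valid when $K_n^k$ is replaced by $K^k_{n,\ldots,n}$.

\subsection{Pair-connected hypergraphs}\label{pairs}

Theorem~\ref{overlay} has a simple converse. As a result, the Ramsey problem is equivalent to an extremal problem for every pair-connected family, including all cycles whose consecutive edges overlap in at least two vertices.

\begin{theorem}
Let $\F$ be a family of pair-connected $k$-graphs, $k\ge3$, and let $N$ be large. Let $x$ be the largest integer for which there is an $\F$-free $(x,2^{-k-1})$-balanced $k$-graph on $N$ vertices, with $x=1$ if there is none. Then
$$\frac{N}{4x}\le\alpha(N,\F)\le\frac Nx(\log N)^{k+1}.$$
\end{theorem}

\proof
The upper bound is trivial if $x\le(\log N)^{k+1}$ and follows from Theorem~\ref{overlay} otherwise. For the lower bound we may assume that $y=x+1\le N$. Let $G$ be an $\F$-free $k$-graph on $N$ vertices, and let $G'$ be a maximal subgraph in which every $j$-set lies in at most $y^{k-j}$ edges, for $1\le j\le k$. By the choice of $x$ we have $|G'|<2^{-k-1}Ny^{k-1}$.

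Call a $j$-set {\it full} if it lies in exactly $y^{k-j}$ edges of $G'$. The edges of $G'$ are full, and by maximality every other edge of $G$ contains a full set. There are at most $\binom kj|G'|y^{j-k}$ full $j$-sets. Select each vertex with probability $1/y$ and remove one vertex from each selected full set. What remains is independent in $G$ and has expected size at least
$$\frac Ny-\frac{2^k|G'|}{y^k}\ge\frac N{2y}\ge\frac N{4x}.$$
This proves the lower bound.
\qed

\begin{thebibliography}{99}

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, Combinatorica 25 (2005), 125--141.

\bibitem{AS} N. Alon and J. Spencer, The Probabilistic Method, 4th edition, Wiley, 2016.

\bibitem{C1} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.

\bibitem{C2} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstra\"ete and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, arXiv:2411.13812.

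\bibitem{CHNP} D. Conlon, X. He, J. Nie and L. Post, New bounds for off-diagonal hypergraph Ramsey numbers, arXiv:2610.14829.

\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{F} C. Fang, On the Tur\'an numbers of tight cycles, arXiv:2612.45113.

\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, Hypergraph Ramsey numbers: triangles versus cliques, J. Combin. Theory Ser. A 120 (2013), 1491--1507.

\bibitem{LUW} F. Lazebnik, V. A. Ustimenko and A. J. Woldar, A new series of dense graphs of high girth, Bull. Amer. Math. Soc. 32 (1995), 73--79.

\bibitem{MYZ} J. Ma, X. Yuan and M. Zhang, Some extremal results on complete degenerate hypergraphs, J. Combin. Theory Ser. A 154 (2018), 598--609.

\bibitem{MMNV} S. Mattheus, D. Mubayi, J. Nie and J. Verstra\"ete, Off-diagonal Ramsey numbers for slowly growing hypergraphs, arXiv:2409.01442.

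\bibitem{Me} D. Menezes, The three-dimensional Erd\H os box problem has exponent $11/4$, arXiv:2609.22381.

\bibitem{M} D. Mubayi, Improved bounds for the Ramsey number of tight cycles versus cliques, Combin. Probab. Comput. 25 (2016), 791--796.

\bibitem{MR} D. Mubayi and V. R\"odl, Hypergraph Ramsey numbers: tight cycles versus cliques, Bull. Lond. Math. Soc. 48 (2016), 127--134.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A note on pseudorandom Ramsey graphs, J. Eur. Math. Soc. 26 (2024), 153--161.

\bibitem{S} J. Spencer, Tur\'an's theorem for $k$-graphs, Discrete Math. 2 (1972), 183--186.

\bibitem{W} R. Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s, J. Combin. Theory Ser. B 52 (1991), 113--116.

\end{thebibliography}

\end{document}
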